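# Mass-subcritical Hartree equations with large radially symmetric data of critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness for the Hartree equation with kernel $|x|^{-\gamma}$, $0<\gamma<2$, in dimensions $n\ge3$, for radially symmetric data of negative regularity and arbitrary size. The interaction may be attractive or repulsive. For $1<\gamma<2$ the result covers the scale-critical Sobolev space. For $0<\gamma\le1$ we determine exactly which negative-order Sobolev spaces are admissible. In particular, the three-dimensional radial Schrödinger–Poisson equation is globally well-posed in $H^s$, $s\le0$, if and only if $s>-1/2$. The proof combines weighted smoothing estimates with an almost conservation law valid for exponentially long times.

*2020 Mathematics Subject Classification.* 35Q55, 35B65.

## 1. Introduction and results

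We consider the Hartree equation
$$
i\partial_tu+\Delta u=\lambda\,(|x|^{-\gamma}*|u|^2)u,\qquad u(0)=\varphi, \tag{1.1}
$$
on $\mathbf R\times\mathbf R^n$, where $n\ge3$, $0<\gamma<2$ and $\lambda\in\mathbf R$. For $n=3$, $\gamma=1$ it is the Schrödinger–Poisson equation. The scaling-critical Sobolev index $s_c=\gamma/2-1$ is negative, and we ask how far below $L^2$ large data generate global solutions.

In $L^2$, global existence follows from the Strichartz estimates and conservation of mass (Tsutsumi [22], Castella [4]). Below $L^2$, Galilean invariance obstructs the iteration argument, but radial symmetry removes this obstruction. For power nonlinearities, Hidano [12] and Guo and Wang [9] obtained global solutions for small radial data in the critical space. Cho, Hwang and Ozawa [5] and Kinoshita [20] did so for (1.1), with small data that are radial or have angular regularity and with $\gamma$ in part of the range $1<\gamma<2$.

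Less is known for large data. For power nonlinearities, Killip, Masaki, Murphy and Visan [19] treated the radial defocusing problem under the assumption that the critical norm stays bounded. Beceanu, Deng, Soffer and Wu [1] treated compactly supported radial data. For (1.1) there are results in Lebesgue and Fourier–Lebesgue spaces (Hyakuna [13], Bhimani and Haque [2]). To our knowledge, global well-posedness of (1.1) for large data has been open in every radial Sobolev space of negative order. We settle this problem for both signs of $\lambda$.

Let $U(t)=e^{it\Delta}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $s_0=\frac12\min(\gamma,2-\gamma)$. Set
$$
h(\xi)=\langle\xi\rangle^{-2s_0}\quad(\gamma\ne1),\qquad
h(\xi)=\frac{1+2\log\langle\xi\rangle}{\langle\xi\rangle}\quad(\gamma=1).
$$
Let $\mathcal H$ be the space of radial distributions with norm $\|h(D)^{1/2}\varphi\|_{L^2}<\infty$.

**Theorem 1.1.** *Suppose that $n\ge3$, $0<\gamma<2$ and $\lambda\in\mathbf R$. For every $\varphi\in\mathcal H$ the integral equation*
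$$
u(t)=U(t)\varphi-i\lambda\int_0^tU(t-t')\big[(|x|^{-\gamma}*|u|^2)u\big](t')\,dt' \tag{1.2}
$$
*has a unique solution such that*
$$
u\in C(\mathbf R;\mathcal H),\qquad |x|^{-\gamma/2}u\in L^2_{\rm loc}(\mathbf R;L^2(\mathbf R^n)).
$$
*On every compact time interval the solution is a locally Lipschitz function of $\varphi$.*

*The same holds with $\mathcal H$ replaced by the radial subspace of $H^s$ or $\dot H^s$, where $-s_0\le s\le0$ if $\gamma\neq1$, and $-1/2<s\le0$ if $\gamma=1$.*

For $1<\gamma<2$ we have $-s_0=s_c$, so all radial data in the critical spaces $H^{s_c}$ and $\dot H^{s_c}$ give global solutions. For $\gamma\le1$ the range of $s$ is limited by the slow decay of the kernel, and it cannot be enlarged.

**Theorem 1.2.** *Suppose that $n\ge3$, $0<\gamma\le1$, $\lambda\ne0$ and $0<t_0\le1$. Let $s<-\gamma/2$, or let $\gamma=1$ and $s=-1/2$. There are radial Schwartz functions $\varphi_j,\varphi$ such that $\varphi_j\to\varphi$ in $H^s$, but the corresponding solutions satisfy $u_j(t_0)\not\to u(t_0)$ in $\mathcal S'$.*

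The local theory follows from a weighted smoothing estimate, which makes the potential integrable in time. The global difficulty is that the high frequencies carry infinite mass, which could feed a concentrating core. When $\lambda<0$ there are solitary waves, so we cannot expect this core to disperse.

After rescaling, we split the solution into a rough part that obeys a smoothing estimate and a core of small mass. We show that the core is analytic in a strip of fixed width. For this we continue it to a complex line in the radial variable, where its high frequencies travel in one direction only. A modified mass with cutoff frequency $K$ is then almost conserved for a time $e^{cK}$. The cutoff therefore costs only one logarithm. At suitably chosen scales, square summability of the dyadic pieces of $\varphi$ pays for this logarithm.

The splitting and the modified mass are in the spirit of Bourgain [3] and of Colliander, Keel, Staffilani, Takaoka and Tao [6]. The closest method is that of Dodson [7], who combined radial local smoothing with long-time estimates for the defocusing cubic equation in $H^s(\mathbf R^3)$, $s>1/2$. Su and Zhao [21] recently removed the symmetry assumption there. Both works stay strictly above the critical index. One-sided weights go back to Kato [15], and Herr and Kwak [11] also use a divergent sum of inverse logarithms to obtain global existence.

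There is a parallel with the cubic equation on the line, whose critical index is $-1/2$, as for Schrödinger–Poisson. Harrop-Griffiths, Killip and Visan [10] used complete integrability to prove its global well-posedness for $s>-1/2$. For small data and more general one-dimensional defocusing flows, see Ifrim, Martinez and Tataru [14].

Section 2 contains the weighted estimates, and Section 3 proves analyticity of the core. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Weighted space-time estimates

We may assume $\lambda=\pm1$. Constants depend only on $n$ and $\gamma$ unless indicated, and $\|\cdot\|_p$ is the spatial $L^p$ norm. The *spectrum* of a function is the support of its Fourier transform.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_M=\chi(D/M)$ and $Q=1-P_1$, and write
$$
\mathcal DG(t)=-i\int_0^tU(t-t')G(t')\,dt',\qquad
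\|u\|_{E(I)}=\||x|^{-\gamma/2}u\|_{L^2(I\times\mathbf R^n)},
$$
$$
\Phi[f,g]=|x|^{-\gamma}*\operatorname{Re}(f\bar g),\qquad \Phi[f]=\Phi[f,f],\qquad F(f)=\Phi[f]f.
$$
Throughout, $T\ge1$ and $I=[0,T']$ with $T'\le T$. Define
$$
\Lambda=\Lambda(T)=
\begin{cases}1&(\gamma>1),\\ 1+\log T&(\gamma=1),\\ T^{1-\gamma}&(\gamma<1),\end{cases}
\qquad
h_T(\xi)=\langle\xi\rangle^{\gamma-2}\Lambda(T\langle\xi\rangle^2),
$$
and $\|f\|_{\mathcal H_T}=\|h_T(D)^{1/2}f\|_2$. Thus $h_1=h$, and
$$
T^{1-\gamma}+\int_0^T\langle r\rangle^{-\gamma}dr\le C\Lambda. \tag{2.1}
$$

Fix $\theta$ with $1/2<\theta<\min(1,n-\gamma-1/2)$, and set
$$
\|f\|_{(L)}=\|\langle D/L\rangle^{-\theta}f\|_2\qquad(L>0).
$$
For $0\le r\le r'$ we have, uniformly in $T$,
$$
\frac{\langle r\rangle}{\langle r'\rangle}\le\frac{h_T(r')}{h_T(r)}\le C\Big(\frac{\langle r\rangle}{\langle r'\rangle}\Big)^{s_0}. \tag{2.2}
$$
Since $2\theta>1$, summing geometric series gives
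$$
\|f\|_{\mathcal H_T}\le C\Lambda^{1/2}\|f\|_2,\qquad
\|f\|_{\mathcal H_T}^2\approx\sum_{j\ge0}h_T(2^j)\|f\|_{(2^j)}^2. \tag{2.3}
$$

**Theorem 2.1.** *For radial $f$,*
$$
\|U(t)f\|_{E([0,1])}\le C\|f\|_{\mathcal H},\qquad
\|U(t)Qf\|_{E([0,T])}\le C\|f\|_{\mathcal H_T}.
$$

For $\gamma>1$ this follows from Kato and Yajima [16]. For $\gamma\le1$ it is an analogue of the wave estimate of Keel, Smith and Sogge [17].

*Proof.* We use the computation in the proof of [12, Theorem 2.1]. With $d\sigma$ the surface measure on $S^{n-1}$,
$$
U(t)f(x)=c\int_0^\infty e^{-it\rho^2}\hat f(\rho)\,\widehat{d\sigma}(\rho x)\,\rho^{n-1}d\rho .
$$
Taking $\rho^2$ as a new variable and applying Plancherel's theorem in time, we obtain
$$
\int_{\mathbf R}|U(t)f(x)|^2dt=C\int_{\mathbf R^n}|\widehat{d\sigma}(|\xi|x)|^2|\xi|^{n-2}|\hat f(\xi)|^2d\xi .
$$
Recall that $|\widehat{d\sigma}(y)|\le C\langle y\rangle^{-(n-1)/2}$. Together with conservation of the $L^2$ norm, this gives
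$$
\int_0^T\!\!\int_{R\le|x|\le2R}|U(t)f|^2dx\,dt\le C\int\min\Big(R^n|\xi|^{n-2},\frac R{|\xi|},T\Big)|\hat f|^2d\xi .
$$
Here we have split $\hat f$ according to whether the minimum equals $T$.

Multiply by $R^{-\gamma}$ and sum over $R\in2^{\mathbf Z}$. For $|\xi|\ge1$, each of the ranges $R\le|\xi|^{-1}$, $|\xi|^{-1}<R\le T|\xi|$ and $R>T|\xi|$ contributes at most $C|\xi|^{\gamma-2}\Lambda(T|\xi|^2)$. For $T=1$ and $|\xi|\le1$, the sum is at most $\sum_RR^{-\gamma}\min(R^n,1)\le C$. ∎

We also need an inhomogeneous estimate and a product estimate.

**Theorem 2.2.** *For radial $G$,*
$$
\|\mathcal DQG\|_{E(I)}+\Lambda^{1/2}\|\mathcal DQG\|_{L^\infty(I;L^2)}
\le C\Lambda\|\langle x\rangle^{\gamma/2}G\|_{L^2(I\times\mathbf R^n)} .
$$

**Proposition 2.3.** *For radial $f,g,u$,*
$$
\Phi[f](x)\le C\int\frac{|f(y)|^2}{\max(|x|,|y|)^\gamma}\,dy, \tag{2.4}
$$
$$
\|\Phi[f,g]u\|_Z\le C\||x|^{-\gamma/2}f\|_2\,\||x|^{-\gamma/2}g\|_2\,\|u\|_Z. \tag{2.5}
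$$
*Here $\|\cdot\|_Z$ is $\|\cdot\|_{(L)}$, or the norm of $\mathcal H_T$, or the norm of $H^s$ or $\dot H^s$ with $-1/2\le s\le0$. The constant is independent of $L$ and $T$.*

The product in (2.5) is defined by duality. Mollifying the test function shows that it agrees with the pointwise product when $u\in L^2_{\rm loc}$.

*Proof of Theorem 2.2.* We use the smoothing estimates of Kenig, Ponce and Vega [18]:
$$
\||D_j|^{1/2}\mathcal DG\|_{L^\infty_tL^2_x}+\|\partial_j\mathcal DG\|_{L^\infty_{x_j}L^2_{t,x'}}\le C\|G\|_{L^1_{x_j}L^2_{t,x'}}, \tag{2.6}
$$
where $x'$ denotes the variables other than $x_j$. They hold in dimension one, and the general case follows by a Fourier transform in $x'$.

Normalize $\|\langle x\rangle^{\gamma/2}G\|_{L^2_{t,x}}=1$. By (2.1), the part of $G$ in $|x|>T$ has $L^1_tL^2_x$ norm at most $C\Lambda^{1/2}$. It is handled by Minkowski's inequality, Theorem 2.1 and (2.3).

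Suppose then that $G$ is supported in $|x|\le T$, and put $v=\mathcal DQG$. By Cauchy–Schwarz and (2.1), the right side of (2.6) is at most $C\Lambda^{1/2}$ for every $j$. Hence $\|v\|_{L^\infty L^2}\le C\Lambda^{1/2}$. By (2.1), this also controls the part of $\|v\|_E$ in $|x|>T$.

Write $Q=\sum_jm_j(D)\partial_j$, where $m_j=-i\xi_j|\xi|^{-2}(1-\chi)$ has an integrable kernel. Then (2.6) and (2.1) give
$$
\|\langle x\rangle^{-\gamma/2}v\|_{L^2(I\times\{|x|\le T\})}+\|\nabla v\|_{L^2(I\times\{|x|\le1\})}\le C\Lambda .
$$
Hardy's inequality on the unit ball completes the proof. ∎

*Proof of Proposition 2.3.* Let $\kappa(x)$ be the mean of $|x-\omega|^{-\gamma}$ over $\omega\in S^{n-1}$. By radial symmetry,
$$
\Phi[f,g](x)=\int\kappa(x/|y|)\,|y|^{-\gamma}\operatorname{Re}(f\bar g)(y)\,dy. \tag{2.7}
$$
As $\gamma<n-1$, we have $0\le\kappa\le C\langle x\rangle^{-\gamma}$. This proves (2.4), a familiar variant of Newton's theorem.

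We claim that multiplication by $\kappa$ is bounded on radial $\dot H^\theta$. Take a smooth radial cutoff $\psi$, supported in $1/2<|x|<2$ and equal to $1$ near $|x|=1$.

The smooth function $\kappa_0=(1-\psi)\kappa$ satisfies $|\kappa_0|+|x||\nabla\kappa_0|\le C$. It is a multiplier on $L^2$ and, by Hardy's inequality, on $\dot H^1$. Hence it is one on $\dot H^\theta$.

Next, $\hat\kappa=c|\xi|^{\gamma-n}\widehat{d\sigma}$ and $\theta<n-\gamma-1/2$, so $\psi\kappa\in H^\theta$. For radial functions supported in a fixed annulus, the $H^\theta(\mathbf R^n)$ norm is equivalent to the $H^\theta(\mathbf R)$ norm of the profile, and $H^\theta(\mathbf R)$ is an algebra. With a slightly larger annular cutoff $\tilde\psi$,
$$
\|\psi\kappa u\|_{H^\theta}\le C\|\tilde\psi u\|_{H^\theta}\le C\|u\|_{\dot H^\theta}.
$$
This proves the claim.

Multiplier norms on $L^2$ and $\dot H^\theta$ are dilation invariant. Thus (2.7) gives (2.5) for the norm $\|u\|_2+L^{-\theta}\|u\|_{\dot H^\theta}$, and by duality for $\|u\|_{(L)}$. The case $Z=L^2$ is immediate. The square of each remaining norm is equivalent to a sum of the quantities $\|u\|_{(2^j)}^2$, $j\in\mathbf Z$, with nonnegative coefficients, as in (2.3). ∎

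We record two elementary bounds. If $f,g$ are radial and bounded by $B$ in both $L^2$ and $L^\infty$, then
$$
\Phi[f]\le CB^2\langle x\rangle^{-\gamma},\qquad \|F(f)-F(g)\|_2\le CB^2\|f-g\|_2. \tag{2.8}
$$
The first follows from (2.4). The second follows from Young's inequality, since $|x|^{-\gamma}\in L^1+L^\infty$.

## 3. Exponential decay in frequency

Let $L^2_b$ be the space of radial $L^2$ functions with spectrum in $|\xi|\le b$. Its elements extend to entire functions, and $F$ maps $L^2_b$ continuously into $L^2_{3b}$.

Given $W_0\in C(I;L^2_2)$ and $\tau>0$, define $W$ by
$$
W=W_0+\lambda\mathcal DQG,\qquad G(t)=F\big(W((t-\tau)_+)\big). \tag{3.1}
$$
Because of the delay, (3.1) determines $W$ explicitly on successive intervals of length $\tau$. In particular $W\in C(I;L^2_b)$ for some finite $b$. This is the only purpose of the delay.

**Theorem 3.1.** *There are $\varepsilon_1,c,C>0$, independent of $T$ and $\tau$, with the following property. If $\|W\|_{L^\infty(I;L^2)}\le B$ and $\Lambda B^2\le\varepsilon_1$, then for all $t\in I$ and $M\ge1$,*
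$$
\|W(t)\|_\infty\le CB,\qquad \|G(t)\|_{H^2}\le CB^3,\qquad \|(1-P_M)G(t)\|_2\le Ce^{-cM}B^3 .
$$

The proof needs two propositions. The first concerns functions on the line, with $\mathcal D$ the one-dimensional Duhamel operator. Set
$$
\|z\|_Y=\sup_{R\ge1}R^{-1/2}\|z\|_{L^2(-\infty,R)},\qquad \|z\|_{Y^1}=\|z\|_Y+\|z'\|_Y .
$$
These norms allow a steady train of waves on the right, but only finite mass on the left. Fix a smooth $p(\xi)$ equal to $0$ for $\xi\le2$ and to $1$ for $\xi\ge3$.

**Proposition 3.2.** *Let $0<\alpha\le3/2$, $|V(t,x)|\le\langle x\rangle^{-\alpha}$ and $z\in L^\infty(I;L^2(\mathbf R))$. Then*
$$
\|\mathcal Dp(D)(Vz)\|_{L^\infty(I;Y)}\le C\Big(\sum_{\rho=1,2,4,\dots}\rho^{-\alpha}\min(\rho,T)\Big)\|z\|_{L^\infty(I;Y)} .
$$

*Proof.* Normalize $\|z\|_{L^\infty Y}=1$. We may replace $p$ by $p\chi(\cdot/M)$ and let $M\to\infty$ at the end, since all bounds will be uniform in $M$. Fix $t\in I$ and $R\ge1$. We estimate the Duhamel integral at time $t$ in $L^2(-\infty,R)$. For a source point $(t',y)$ write $\sigma=t-t'\ge0$, and split the source into two parts.

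*The region $y+\sigma\ge2R$.* The kernel is
$$
k_\sigma(x)=\frac1{2\pi}\int e^{i(x\xi-\sigma\xi^2)}p(\xi)\,d\xi .
$$
If $x\le\sigma$ and $\xi\ge2$, then $|x-2\sigma\xi|\ge(\sigma\xi+|x|)/2$. Each integration by parts gains a factor $C\xi^{-1}(\sigma\xi+|x|)^{-1}$, so
$$
|k_\sigma(x)|\le C(\sigma+|x|)^{-5}\qquad(x\le\sigma).
$$
For $x<R$ and $y+\sigma\ge2R$ we have $x-y\le\sigma$, $\sigma+|x-y|\ge R$ and $y_+\le R+|x-y|$. Therefore
$$
|k_\sigma(x-y)|\le C\langle\sigma\rangle^{-2}\langle x-y\rangle^{-2}\langle y_+\rangle^{-1}.
$$
Since $\|\langle y_+\rangle^{-1}z\|_2\le C$, Young's inequality bounds this contribution by $C$.

*The region $y+\sigma<2R$.* Let $G_\rho$ be the part of the source in this region with $\rho/2<|y|\le\rho$, or with $|y|\le1$ when $\rho=1$. By (2.6) and unitarity, its contribution is at most
$$
C\min\big(\|G_\rho\|_{L^1_yL^2_{t'}},\ \|G_\rho\|_{L^1_{t'}L^2_y}\big).
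$$
If $\rho\le4R$, then $\|G_\rho(t')\|_2\le C\rho^{1/2-\alpha}$, and $\sigma\le\min(6R,T)$ on the support. The minimum is thus at most
$$
C\min(R^{1/2}\rho^{1-\alpha},\,T\rho^{1/2-\alpha})\le CR^{1/2}\rho^{-\alpha}\min(\rho,T).
$$
If $\rho>4R$, then $y<0$ and $\sigma\le\min(2\rho,T)$ on the support. Hence $\|G_\rho(t')\|_2\le C\rho^{-\alpha}$, and the $L^1L^2$ norm is at most $C\rho^{-\alpha}\min(\rho,T)$. Summation over $\rho$ finishes the proof. ∎

Let $a\ge1$ be a constant to be fixed below. For $f\in L^2_b$ define
$$
Jf(x)=(x-ia)^{(n-1)/2}f\big((x-ia)e_1\big),\qquad x\in\mathbf R,
$$
with a branch of the power that is holomorphic in the lower half-plane. From now on,
$$
\alpha=\min(\gamma,3/2),\qquad V_0(x)=\frac{(n-1)(n-3)}{4(x-ia)^2}.
$$

**Proposition 3.3.** *Let $f\in L^2_b$. The constants $C_a$ below do not depend on $b$.*

(i) *The map $J:L^2_b\to H^2(\mathbf R)$ is bounded, $Jf$ has spectrum in $(-\infty,b]$, and*
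$$
\|(1-p(D))Jf\|_{H^1}\le C_a\|f\|_2,\qquad J\Delta f=(\partial_x^2-V_0)Jf.
$$

(ii) *Put $m=\|f\|_2+\|Jf\|_{Y^1}$. For $x,y\in\mathbf R^n$ with $|y|\le a$,*
$$
|f(x+iy)|\le C_am,\qquad
|\Phi[f](x+iy)|+|\nabla\Phi[f](x+iy)|\le C_am^2\langle x\rangle^{-\alpha}.
$$

*Proof.* (i) Let $g(\zeta)=\zeta^{(n-1)/2}f(\zeta e_1)$ for $\operatorname{Im}\zeta\le0$. Then $\|g\|_{L^2(\mathbf R)}=C\|f\|_2$. The function $e^{-ib\zeta}g(\zeta)$ is holomorphic in the lower half-plane, continuous up to the boundary and polynomially bounded. It therefore belongs to the Hardy class.

By the Paley–Wiener theorem, $\hat g$ is supported in $(-\infty,b]$ and $\widehat{Jf}=e^{a\xi}\hat g$. This proves the assertion on the spectrum and the bounds. The formula for $J\Delta f$ follows from the radial expression for $\Delta$.

(ii) Write $z=Jf$, and abbreviate $f(\zeta e_1)$ to $f(\zeta)$. The Sobolev inequality on unit intervals gives $|z(r)|\le Cm\langle r_+\rangle^{1/2}$ for $r\in\mathbf R$. Since $f(\zeta)$ is even,
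$$
|f(r\mp ia)|=|r-ia|^{-(n-1)/2}|z(\pm r)| .
$$
The entire extension of $\varrho=|f|^2$ is $\varrho(\zeta)=f(\zeta)\overline{f(\bar\zeta)}$. One of the numbers $r,-r$ is nonpositive, and $n\ge3$. Hence on the lines $\operatorname{Im}\zeta=\pm a$,
$$
|f(\zeta)|\le C_am,\qquad |\varrho(\zeta)|\le C_am^2\langle\zeta\rangle^{1/2-(n-1)}\le C_am^2\langle\zeta\rangle^{-3/2}.
$$
Apply the Phragmén–Lindelöf principle to $f$ and to $(\zeta+2ia)^{3/2}\varrho$. The bounds $|f|\le C_am$ and $|\varrho|\le C_am^2\langle\zeta\rangle^{-3/2}$ then hold throughout $|\operatorname{Im}\zeta|\le a$.

A radial entire function takes the same value at $x+iy$ as at $\zeta e_1$, where $\zeta^2=|x|^2-|y|^2+2ix\cdot y$. We have
$$
2(\operatorname{Im}\zeta)^2=|\zeta^2|-\operatorname{Re}\zeta^2\le2|y|^2,\qquad |\zeta|^2\ge|x|^2-|y|^2 .
$$
This proves the bound for $f$, and also
$$
|\varrho(x+iy)|\le C_am^2\langle x\rangle^{-3/2}\qquad(|y|\le a). \tag{3.2}
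$$

Now write $\Phi[f]=P_1\Phi[f]+\Gamma*\varrho$, where $\Gamma=Q(|x|^{-\gamma})$. The first term, evaluated at $x+iy$, is the convolution of $\Phi[f]|_{\mathbf R^n}$ with the Schwartz function $\check\chi(\cdot+iy)$. By (2.4), this term and its gradient are bounded by $C_a\|f\|_2^2\langle x\rangle^{-\gamma}$.

The kernel $\Gamma$ differs from $|x|^{-\gamma}$ by a smooth function, and it decays rapidly at infinity together with its derivatives. Since $\gamma+1<n$, we have $\langle x\rangle^{3/2}(|\Gamma|+|\nabla\Gamma|)\in L^1$. By (3.2), the second term and its gradient are bounded by $C_am^2\langle x\rangle^{-3/2}$. ∎

*Proof of Theorem 3.1.* Put $z=JW$ and $W_1=\lambda\mathcal DG$. By Proposition 3.3(i),
$$
(i\partial_t+\partial_x^2)JW_1=V_0JW_1+\lambda JG,\qquad JW_1(0)=0 .
$$
The difference $W-W_1$ lies in $L^2_2$, so $J(W-W_1)$ has spectrum in $(-\infty,2]$. Moreover $V_0$ has spectrum in $(-\infty,0]$. Thus $p(D)$ annihilates both $J(W-W_1)$ and $V_0J(W-W_1)$, and
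$$
p(D)z=\mathcal Dp(D)\big(V_0z+V_1z((\cdot-\tau)_+)\big), \tag{3.3}
$$
where $V_1(t,x)=\lambda\Phi[W((t-\tau)_+)]((x-ia)e_1)$.

Let $q(t)=\sup_{0\le t'\le t}\|z(t')\|_{Y^1}$. This function is continuous, and $q(0)\le C_aB$. On $[0,t]$ we have
$$
|V_0|+|\partial_xV_0|\le Ca^{-1/2}\langle x\rangle^{-3/2},\qquad
|V_1|+|\partial_xV_1|\le C_a(B+q(t))^2\langle x\rangle^{-\alpha}.
$$
The sum in Proposition 3.2 is at most $C$ for the exponent $3/2$, and at most $C\Lambda$ for the exponent $\alpha$. Apply that proposition to (3.3) and to its $x$-derivative, and use Proposition 3.3(i) for $(1-p(D))z$. We obtain
$$
q\le C_aB+Ca^{-1/2}q+C_a\Lambda(B+q)^2q .
$$
Fix $a$ so that $Ca^{-1/2}\le1/2$. If $\varepsilon_1$ is small, a continuity argument gives $q\le CB$ on $I$. Proposition 3.3(ii) and (2.8) now yield
$$
\|W\|_\infty\le CB,\qquad \sup_{|y|\le1}\|G(\cdot+iy)\|_\infty+\|\langle x\rangle^\gamma G\|_2\le CB^3 . \tag{3.4}
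$$

Using a smooth partition of unity at unit scale, write $1-\chi(\xi/M)=\sum_km_k(\xi)$, where $m_k$ is supported near $k\in\mathbf Z^n$ and $|k|\ge M-C$. Take $y=k/|k|$, or $y=0$ if $k=0$. Then
$$
m_k(D)G=\big(m_k(D)e^{-y\cdot D}\big)G(\cdot-iy),
$$
and the operator in parentheses has a kernel with $L^1$ norm at most $Ce^{-|k|}$. Hence $\|(1-P_M)G\|_\infty\le Ce^{-M/2}B^3$.

The operators $P_M$, $M\ge1$, are uniformly bounded on $L^2(\langle x\rangle^{2\gamma}dx)$. Splitting at $|x|=R$ and using (3.4), we get
$$
\|(1-P_M)G\|_2\le C\big(R^{n/2}e^{-M/2}+R^{-\gamma}\big)B^3 .
$$
The choice $R=e^{M/(2n)}$ gives the exponential bound. Together with (3.4), it implies the $H^2$ bound. ∎

## 4. Proof of Theorem 1.1

Let $Z$ be $\mathcal H$ or one of the other data spaces in Theorem 1.1, so that $Z\subset\mathcal H$. Put $X(I)=C(I;Z)\cap E(I)$.

**Proposition 4.1.** *For $\varphi\in Z$, equation (1.2) has a unique maximal solution on an interval $[0,T^*)$ that belongs to $X(I)$ for every compact $I\subset[0,T^*)$. On each such $I$ the solution map is defined and Lipschitz near $\varphi$. If $T^*<\infty$, then $\|u\|_{E([0,T^*))}=\infty$.*

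*Proof.* For $|I|\le1$, Theorem 2.1, Minkowski's inequality and (2.5) give
$$
\|\mathcal D(\Phi[f,g]u)\|_{X(I)}\le C\|f\|_{E(I)}\|g\|_{E(I)}\|u\|_{L^\infty(I;Z)}. \tag{4.1}
$$
Suppose $\|\varphi\|_Z\le R$ and $\|U(t)\varphi\|_{E(I)}\le\eta$. If $\eta$ is small in terms of $R$, the right side of (1.2) is a contraction, in the norm of $X(I)$, on
$$
\{\,\|u\|_{L^\infty Z}\le2R,\ \|u\|_E\le2\eta\,\}.
$$
The required smallness holds on short intervals, uniformly for $\varphi$ near a compact subset of $Z$. Subdividing the time interval gives uniqueness and Lipschitz dependence.

If $\|u\|_{E([0,T^*))}<\infty$, then (2.5) and Gronwall's inequality give $u\in L^\infty Z$ and $F(u)\in L^1Z$ on $[0,T^*)$. For finite $T^*$, the function $u(t)$ then has a limit in $Z$ at $T^*$, and the solution extends. ∎

The next proposition is the long-time estimate.

**Proposition 4.2.** *There are $\varepsilon_0>0$ and $C_0\ge2$ with the following property. Let $T\ge1$ and $K\ge C_0(1+\log T)$. Let $u\in X(I)$ solve (1.2) on $I=[0,T']\subset[0,T]$. If*
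$$
\delta:=\|\varphi\|_{\mathcal H_T}+\Lambda^{1/2}\|\varphi\|_{(K)}\le\varepsilon_0,
$$
*then $\|u\|_{E(I)}\le CT^{1/2}\delta$.*

*Proof.* Put $\beta=\|\varphi\|_{(K)}$, which we may assume positive. Choose $C_0$ so that $T^2e^{-cK}\le1$, with $c$ from Theorem 3.1. Since $P_1u\in C(I;L^2)$, we can choose $0<\tau\le T^{-2}$ such that
$$
\|P_1u(t)-P_1u(t')\|_2\le\beta/T\qquad(|t-t'|\le\tau).
$$
Define $W,G$ by (3.1) with $W_0=P_1u$, and set
$$
w=P_KW,\qquad v=u-w,\qquad e=F(w)-P_KG .
$$
Then
$$
v=U(t)Q\varphi+\lambda\mathcal DQ(F_0+F_1+F_2), \tag{4.2}
$$
where
$$
F_0=\Phi[v]u,\qquad F_1=2\Phi[v,w]v+e,\qquad F_2=2\Phi[v,w]w+\Phi[w]v .
$$
With all time norms taken over $[0,t]$, put
$$
A=\|v\|_E+\|v\|_{L^\infty\mathcal H_T},\qquad
B=\|W\|_{L^\infty L^2}+\sup_{[0,t]}\|u\|_{(K)},\qquad
\eta=A+\Lambda^{1/2}B .
$$
These quantities are continuous in $t$, and they satisfy $B\ge\beta$ and $\eta(0)\le C\delta$. We shall prove
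$$
\eta\le C\delta+C\eta^2\qquad\text{whenever }\eta^2\le\min(1,\varepsilon_1). \tag{4.3}
$$
Under this hypothesis Theorem 3.1 applies on $[0,t]$, and $\|w\|_2+\|w\|_\infty\le CB$.

*Step 1. The error $e$.* Theorem 3.1 gives
$$
\|(1-P_K)G\|_2\le CT^{-2}B^3,\qquad \|W-w\|_2\le CT^{-1}B^3. \tag{4.4}
$$
It also gives $\|\partial_t\mathcal DQG\|_2\le CTB^3$. By the choice of $\tau$,
$$
\|W(t')-W((t'-\tau)_+)\|_2\le CB/T\qquad(0\le t'\le t).
$$
Now (2.8) yields $\|F(w)-G\|_2\le CB^3/T$. Hence $\|e\|_{L^1L^2}\le CB^3$.

*Step 2. The rough part $v$.* Let $\nu(t')=\||x|^{-\gamma/2}v(t')\|_2$, so that $\|\nu\|_{L^2}\le A$. By (2.4), (2.8) and Cauchy–Schwarz,
$$
\Phi[v]\le C\nu^2,\qquad \Phi[w]\le CB^2\langle x\rangle^{-\gamma},\qquad |\Phi[v,w]|\le C\nu B\langle x\rangle^{-\gamma/2}. \tag{4.5}
$$
Also $\|u\|_{\mathcal H_T}\le C\eta$ by (2.3). Using (2.5) for $F_0$, we find
$$
\|F_0\|_{L^1\mathcal H_T}\le CA^2\eta,\qquad \int_0^t\|F_0\|_{(K)}\,dt'\le CA^2B,
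$$
$$
\|F_1\|_{L^1L^2}\le C(A^2B+B^3),\qquad \|\langle x\rangle^{\gamma/2}F_2\|_{L^2L^2}\le CAB^2 .
$$
Applying Theorems 2.1 and 2.2 and (2.3) to (4.2), we obtain
$$
A\le C\delta+C\eta^3,\qquad \sup_{[0,t]}\|v\|_{(K)}\le\beta+C\eta^2B. \tag{4.6}
$$

*Step 3. The modified mass.* Choose a smooth radial $\omega$ with $0<\omega\le1$, equal to $1$ for $|\xi|\le6$ and to $|\xi|^{-2\theta}$ for $|\xi|\ge7$. Set
$$
\Omega=\omega(D/K),\qquad \mathcal M=\langle u,\Omega u\rangle\approx\|u\|_{(K)}^2 .
$$
Then $\|\Omega u\|_2\le CB$. The kernel of $\omega(D)$ is integrable and decays rapidly at infinity. Hence $\Omega$ is bounded on $L^2(\langle x\rangle^{\pm\gamma}dx)$, uniformly in $K\ge1$. Since $w\in L^2_{2K}$,
$$
\Omega w=w,\qquad \Omega F(w)=F(w). \tag{4.7}
$$

By (2.5), $F(u)\in L^1(I;H^{-\theta})$. Thus $\mathcal M$ is absolutely continuous, and almost everywhere
$$
\mathcal M'=2\lambda\operatorname{Im}\langle F_0,\Omega u\rangle+2\lambda\operatorname{Im}\int\big(2\Phi[v,w]+\Phi[w]\big)u\,\overline{\Omega u}\,dx .
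$$
The first term is at most $C\nu^2B^2$ in absolute value, by (2.5). The integral converges by (4.5).

In the integral write $u=\Omega u+\tilde v$, where $\tilde v=(1-\Omega)v$ by (4.7). The potential is real, so the imaginary part of the integral equals
$$
\operatorname{Im}\int\Big(2\Phi[v,w]\,\tilde v\,\overline{\Omega u}+\Phi[w]\,\tilde v\,\overline{\Omega v}+\tilde v\,\overline{F(w)}\Big)dx .
$$
The first two terms are bounded by $C\nu^2B^2$, by (4.5). The last term vanishes. Indeed, $v\in L^2(\langle x\rangle^{-\gamma}dx)$ and $F(w)\in L^2(\langle x\rangle^{\gamma}dx)$, so we may move $1-\Omega$ onto $F(w)$ and use (4.7).

Thus $|\mathcal M'|\le C\nu^2B^2$, and
$$
\sup_{[0,t]}\|u\|_{(K)}\le C\beta+CAB. \tag{4.8}
$$

*Step 4. Conclusion.* By the spectral support of $w$,
$$
\|w\|_2\le C\|w\|_{(K)}\le C\|u\|_{(K)}+C\|v\|_{(K)} .
$$
Therefore (4.4), (4.6) and (4.8) give $B\le C\beta+C\eta B$. Together with (4.6), this proves (4.3).

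If $\varepsilon_0$ is small, continuity yields $\eta\le C\delta$ on all of $I$. Finally,
$$
\|u\|_{E(I)}\le A+\|w\|_{E(I)}\le A+CT^{1/2}B\le CT^{1/2}\delta .\qquad\blacksquare
$$

We now prove Theorem 1.1. By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to show that $T^*=\infty$. Suppose that $T^*<\infty$. Moving the initial time forward, we may assume $T^*\le1$.

For large integers $j$ put
$$
L=2^j,\qquad K=C_0(1+2\log L),\qquad N=L/K,\qquad T=N^2 .
$$
Then $N\to\infty$ and $K\ge C_0(1+\log T)$. The function
$$
u_N(t,x)=N^{(\gamma-n-2)/2}u(t/N^2,x/N)
$$
solves (1.2) on $[0,N^2T^*)\subset[0,T]$. Its initial value $\varphi_N$ satisfies
$$
\|\varphi_N\|_{\mathcal H_T}^2=c\int(N^2+|\xi|^2)^{(\gamma-2)/2}\Lambda(N^2+|\xi|^2)\,|\hat\varphi(\xi)|^2d\xi .
$$
This tends to $0$ by (2.2) and dominated convergence. Again by (2.2), and since $K\le Cj$,
$$
\Lambda(T)\|\varphi_N\|_{(K)}^2=N^{\gamma-2}\Lambda(N^2)\|\varphi\|_{(L)}^2\le Ch(N)\|\varphi\|_{(L)}^2\le Cj\,h(2^j)\|\varphi\|_{(2^j)}^2 .
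$$
By (2.3), the series $\sum_jh(2^j)\|\varphi\|_{(2^j)}^2$ converges. Since the harmonic series diverges,
$$
\liminf_{j\to\infty}\ j\,h(2^j)\|\varphi\|_{(2^j)}^2=0 .
$$
We can therefore fix $j$ so that Proposition 4.2 applies to $u_N$. Its bound is uniform over compact subintervals of $[0,N^2T^*)$, so $\|u\|_{E([0,T^*))}<\infty$. This contradicts Proposition 4.1. ∎

## 5. Proof of Theorem 1.2

We test the cubic term in the expansion of the solution map, as in Bejenaru and Tao [8]. Fix radial Schwartz functions $\phi,\psi$ of unit $L^2$ norm, with $\hat\psi$ supported in $1\le|\xi|\le2$. For $N\ge2$ put
$$
\psi_N(x)=h(N)^{-1/2}N^{n/2}\psi(Nx),\qquad f=U(t)\phi,\qquad g=U(t)\psi_N .
$$
Then $\|\psi_N\|_{\mathcal H}\le C$, while $\psi_N\to0$ in $H^s$ and in $H^{-\theta}$.

Let $u^N$ and $u$ be the solutions with data $\varepsilon(\phi+\psi_N)$ and $\varepsilon\phi$. For small $\varepsilon$, estimate (4.1) with $Z=\mathcal H$ gives, uniformly in $N$,
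$$
\langle u^N(t_0)-u(t_0),f(t_0)\rangle
=\varepsilon\langle\psi_N,\phi\rangle-i\lambda\varepsilon^3\int_0^{t_0}\langle F(f+g)-F(f),f\rangle\,dt+O(\varepsilon^5). \tag{5.1}
$$
By symmetry of the kernel, the integrand equals
$$
\int\Phi[f]\,|g|^2dx+2\operatorname{Re}\langle\Phi[f]g,f\rangle+\langle\Phi[f+g]g,f\rangle .
$$
By Theorem 2.1 and (2.5) with $L=1$, the time integrals of the last two terms are $O(\|\psi_N\|_{H^{-\theta}})$. They therefore tend to $0$.

For $0\le t\le1$ we have $\Phi[f]\ge c\langle x\rangle^{-\gamma}$. Moreover $\|xg(t)\|_2\le C(1+Nt)\|\psi_N\|_2$, so at least half the mass of $g(t)$ lies in $|x|\le2C(1+Nt)$. Since $\gamma\le1$,
$$
\int_0^{t_0}\!\!\int\Phi[f]\,|g|^2dx\,dt\ge\frac c{h(N)}\int_0^{t_0}\frac{dt}{(1+Nt)^\gamma}\ge c(t_0)>0 .
$$
Fix $\varepsilon$ small enough. Then (5.1) stays away from $0$ as $N\to\infty$, although the data converge in $H^s$. ∎
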